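\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\dds}{\textsc{GraphDD}\xspace}
\newcommand{\sdds}{\textsc{SupmodDD}\xspace}
\newcommand{\setcover}{\textsc{SetCover}\xspace}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\title{The Approximability of Density Deletion at Every Target Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\rho$-\dds, one deletes a minimum cost set of vertices from a graph so that no remaining subgraph has density above $\rho$. Chandrasekaran, Chekuri, and Kulkarni proved logarithmic hardness of approximation for integers $\rho\ge2$ and asked whether it holds for every fixed $\rho>1$. We show that it does. For every real $\rho>1$ there is no $(1-\epsilon)\ln n$-approximation unless $P=NP$, even for simple graphs with unit costs. This determines the approximation threshold for every rational $\rho$: it is $(1\pm o(1))\ln n$ for $\rho>1$, and it is $2$ for $\rho\le1$ under the Unique Games Conjecture. For irrational $\rho>1$ our upper and lower bounds differ by a factor of two. In graphs of bounded degree $\Delta$, the threshold is $\ln\Delta\pm O(\ln\ln\Delta)$ for rational $\rho>1$, whereas irrational $\rho>1$ admit no constant factor approximation.

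We also answer their question on the supermodular version of the problem. A deterministic algorithm reaches density $(1+\epsilon)\rho$ at $c_f+(c_f-1)/\epsilon$ times the optimum cost, where the parameter $c_f$ is at most $2$ for graphs. This factor is optimal up to an additive $3$.
\end{abstract}

\section{Introduction}
The \emph{densest subgraph} problem asks for $\lambda_G^*:=\max_{\emptyset\ne Z\subseteq V}|E[Z]|/|Z|$, where $G=(V,E)$ is a graph and $E[Z]$ is the set of edges inside $Z$. The function $Z\mapsto|E[Z]|$ is supermodular, and one defines $\lambda_f^*:=\max_{Z\neq\emptyset}f(Z)/|Z|$ in the same way for any supermodular function $f$. Both quantities can be computed in polynomial time. This paper is about the cost of lowering them by deleting vertices.

\paragraph{Density Deletion Problems.} We use the formulations of Chandrasekaran, Chekuri, and Kulkarni \cite{CCK}. The target density $\rho\ge0$ is a fixed constant unless we say otherwise.

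\begin{definition}[$\rho$-\dds]
Given a graph $G=(V,E)$ and costs $c:V\to\mathbb{R}_{\ge0}$, find a set $S\subseteq V$ of minimum cost with $\lambda^*_{G-S}\le\rho$.
\end{definition}

\begin{definition}[$\rho$-\sdds]
Given an evaluation oracle for a supermodular function $f:2^V\to\mathbb{Z}_{\ge0}$ with $f(\emptyset)=0$, and costs $c:V\to\mathbb{R}_{\ge0}$, find a set $S\subseteq V$ of minimum cost with $\lambda^*_{f|_{V-S}}\le\rho$.
\end{definition}

We write $n:=|V|$. A \emph{$(\beta,\kappa)$-approximation} is a polynomial-time algorithm whose solution leaves density at most $\beta\rho$ and costs at most $\kappa$ times the optimum for the target $\rho$.

\paragraph{Motivations and Connections.}
Bazgan, Nichterlein, and Vazquez Alferez \cite{BNV} introduced the graph problem. It contains vertex cover ($\rho=0$), feedback vertex set ($\rho=1-1/n$), and pseudoforest deletion ($\rho=1$), all of which have $2$-approximations by Fujito's matroidal framework \cite{Fujito-matroid}. In contrast, \cite{CCK} shows that the best ratio is $\Theta(\log n)$ for every integer $\rho\ge2$. That paper also reports, without a proof, that the hardness extends to all $\rho\ge3$.

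Raupach, Breitkopf, Herrmann, and Nichterlein \cite{RBHN} point out that the integer case had been studied as \emph{orientable deletion}, for which Hanaka, Katsikarelis, Lampis, Otachi, and Sikora \cite{HKLOS} gave a $\ln n$ lower bound. Other recent work treats parameterized complexity \cite{RBHN,MPP} and classifies the exact complexity of \emph{edge} deletion at every rational target \cite{BBFHN}. To our knowledge, the following question is still open. In particular, no superconstant lower bound was known for any $\rho\in(1,2)\cup(2,3)$.

\begin{question}[\cite{CCK}]\label{q:hard}
Does logarithmic hardness of $\rho$-\dds hold for all fixed $\rho>1$?
\end{question}

On the algorithmic side, \cite{CCK} gives a $(1+\epsilon,\,2+2/\epsilon)$-approximation for graphs and a randomized $(c_f(1+\epsilon),\,c_f(1+1/\epsilon))$-approximation for supermodular functions. Here
\[
c_f:=\max_{Z:\,f(Z)>0}\ \frac{\sum_{v\in Z}\big(f(Z)-f(Z-v)\big)}{f(Z)}\ \ge 1 .
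\]
The edge function of a hypergraph of rank $r$ has $c_f\le r$.

\begin{question}[\cite{CCK}]\label{q:cf}
Must a bicriteria guarantee for $\rho$-\sdds depend on $c_f$?
\end{question}

\subsection{Results}
We answer both questions. All our lower bounds for graphs hold for simple graphs with unit costs.

\subsubsection{Hardness of Approximation}
Our main theorem covers the whole range in Question~\ref{q:hard}.

\begin{theorem}\label{thm:main}
Let $\rho>1$ be any real number and assume $P\ne NP$.
\begin{enumerate}
\item For every $\epsilon>0$, $\rho$-\dds has no $(1-\epsilon)\ln n$-approximation.
\item For every sufficiently large constant $\Delta$, it has no $(\ln\Delta-A\ln\ln\Delta)$-approximation in graphs of maximum degree at most $\Delta$. Here $A$ is an absolute constant.
\end{enumerate}
\end{theorem}

For rational $\rho$, the greedy algorithm achieves $\ln n+O(1)$ and $\ln\Delta+O(1)$ (Proposition~\ref{prop:greedy}), so both leading terms are optimal. For irrational $\rho$, no guarantee in terms of the degree alone is possible.

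\begin{theorem}\label{thm:irrational}
For every irrational $\rho>1$ there is a constant $\Delta_\rho$ such that, unless $P=NP$, $\rho$-\dds has no constant factor approximation in graphs of maximum degree at most $\Delta_\rho$. If $\rho$ is also algebraic, then it has no $o(\log n)$-approximation in these graphs.
\end{theorem}

\subsubsection{Bicriteria Approximations}
The answer to Question~\ref{q:cf} is that $c_f$ can be removed from the density guarantee, but not from the cost guarantee.

\begin{theorem}\label{thm:bicriteria}
There is a deterministic $\big(1+\epsilon,\ c_f+(c_f-1)/\epsilon\big)$-approximation for $\rho$-\sdds, where the rationals $\rho\ge0$ and $\epsilon>0$ may be part of the input. In particular, there is a $(1+\epsilon,\,2+1/\epsilon)$-approximation for $\rho$-\dds.
\end{theorem}

\begin{theorem}\label{thm:bicriteria-hard}
Let $\gamma>1$, $\epsilon>0$, and $1\le\kappa<\gamma+(\gamma-1)/\epsilon-3$. There is an integer $\rho\ge1$ such that, unless $P=NP$, $\rho$-\sdds has no $(1+\epsilon,\kappa)$-approximation on functions with $c_f\le\gamma$. For $\gamma=2$, the same holds for $\rho$-\dds.
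\end{theorem}

\subsubsection{The Phase Transition}
A $2$-approximation for $\rho\le1$ is asserted in \cite{CCK} with a reference to \cite{Fujito-matroid}, and we do not claim it as new. For $1/2\le\rho<1$, however, the edge sets of density at most $\rho$ need not form a matroid; at $\rho=1/2$ they are the matchings. We therefore include a short proof that covers the entire interval.

\begin{theorem}\label{thm:low}
For every $\rho\in[0,1]$, $\rho$-\dds has a $2$-approximation and is at least as hard to approximate as vertex cover.
\end{theorem}

Vertex cover has no $(2-\epsilon)$-approximation under the Unique Games Conjecture \cite{KR}.\footnote{A recent preprint \cite{OpenAI} announces this bound assuming only $P\neq NP$. We do not rely on it.} This completes the picture for rational targets.

\begin{corollary}
Fix a rational $\rho\ge0$ and $\epsilon>0$, and assume $P\neq NP$.
\begin{enumerate}
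\item If $\rho\le1$, then $\rho$-\dds can be approximated within $2$, and under the Unique Games Conjecture not within $2-\epsilon$.
\item If $\rho>1$, then it can be approximated within $\ln n+O(1)$, and not within $(1-\epsilon)\ln n$.
\end{enumerate}
\end{corollary}

For irrational $\rho>1$ we do not determine the leading constant: the upper bound is $2\ln n+O(1)$.

\paragraph{Organization.} Section~\ref{sec:prelim} sets up notation and records the greedy bounds. Section~\ref{sec:hard} proves Theorems~\ref{thm:main} and~\ref{thm:irrational}. Section~\ref{sec:bicriteria} proves Theorems~\ref{thm:bicriteria} and~\ref{thm:bicriteria-hard}, and Section~\ref{sec:low} proves Theorem~\ref{thm:low}. The appendix derives the version of \setcover hardness that we need.

\subsection{Preliminaries: Characterizing Density Using Excess}\label{sec:prelim}
For a graph we take $f(Z)=|E[Z]|$. Our algorithms allow loops and parallel edges. Define
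\[
\ex_\rho(Z):=f(Z)-\rho|Z|,\qquad g(Y):=\max_{Z\subseteq Y}\ex_\rho(Z).
\]
We call $\ex_\rho(Z)$ the \emph{excess} of $Z$. A set $S\subseteq U$ is \emph{$\rho$-feasible for $U$} if no subset of $U-S$ has positive excess. The solutions of the deletion problem are the sets that are $\rho$-feasible for $V$.

The function $g$, which is taken from \cite{CCK}, is non-decreasing and can be evaluated by submodular minimization. It is supermodular: if $Z,Z'$ attain $g(Y),g(Y')$, then $Z\cap Z'$ and $Z\cup Z'$ are candidates for $g(Y\cap Y')$ and $g(Y\cup Y')$. Throughout, constants hidden in $O(\cdot)$ may depend on $\rho$. The next proposition is the argument of \cite{CCK} with denominators cleared.

\begin{proposition}\label{prop:greedy}
If $\rho$ is rational with denominator $q$, then $\rho$-\dds can be approximated within $1+\ln(q\Delta)$, where $\Delta$ is the maximum degree, and within $\ln n+O(1)$. If $\rho$ is irrational and $\lfloor\rho q\rfloor$ is computable in time polynomial in $q$, then it can be approximated within $2\ln n+O(1)$.
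\end{proposition}
\begin{proof}
The function $h(S):=q\,(g(V)-g(V-S))$ is integer-valued, non-decreasing and submodular, with $h(\emptyset)=0$ and $h(\{v\})\le q\Delta$. A set $S$ is feasible exactly when $h(S)=h(V)$. For such covering problems, the greedy algorithm has ratio $1+\ln\max_vh(\{v\})$ \cite{Wolsey}. Capping edge multiplicities at $\lfloor2\rho\rfloor+1$ does not change the feasible sets and makes $\Delta=O(n)$. Finally, an irrational $\rho$ has the same feasible sets as the rational target $\max_{q\le n}\lfloor\rho q\rfloor/q$.
\end{proof}

\section{Approximation Hardness}\label{sec:hard}
In \setcover, we are given a family $\cS$ of subsets of a universe $\cU$ and seek a smallest subfamily with union $\cU$. We use $B$ for an upper bound on the set sizes, and $F$ for an upper bound on the \emph{frequency}, the number of sets that contain an element.

\begin{theorem}\label{thm:setcover}
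Assume $P\ne NP$.
\begin{enumerate}
\item \emph{\cite{Feige,Moshkovitz,DS}} For every $\eta\in(0,1)$, \setcover has no $(1-\eta)\ln|\cU|$-approximation, even when $|\cS|\le|\cU|^\eta$.
\item \emph{\cite{Trevisan}, see also \cite{CC}.} There is a constant $A_0$ such that, for every sufficiently large constant $B$, \setcover has no $(\ln B-A_0\ln\ln B)$-approximation when sets have size at most $B$ and frequencies are at most $(\ln B)^{A_0}$.
\end{enumerate}
\end{theorem}

The bound on $|\cS|$ in part (1) is usually left implicit, so we verify it in Appendix~\ref{app:few}.

\paragraph{Warmup.} As in \cite{CCK}, we represent each set by a vertex, and each element by a gadget that is too dense until one of its set-vertices is deleted. Take $\rho=3/2$. A cycle of length $L$ has excess $-L/2$. A two-edge path from the cycle to a set-vertex has one internal vertex, so it adds $1/2$ to the excess. Attach one such path to each cycle vertex, and then one more path. Ignoring the set-vertices, the excess is now $1/2$, and it vanishes if any path is lost. A proper arc of the cycle is never too dense, because it has one edge fewer than it has vertices.

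Each set-vertex still lowers the excess by $\rho$. The reduction of \cite{CCK} cancels this with $\rho$ loops, but no graph can cancel it exactly when $\rho$ is irrational. We instead take enough copies of the gadget to outweigh the set-vertices. It remains to replace the two-edge path by a structure that works for every $\rho$.

\subsection{The Ring Gadget}
Fix $\rho>1$ and let $\alpha:=\rho-1$. Put $w_0:=0$, and for $i\ge1$ let
\[
w_i:=\lfloor\alpha i\rfloor+1-\alpha i\in(0,1],\qquad a_i:=\alpha+w_i-w_{i-1}.
\]
Then $a_1=\lfloor\rho\rfloor\ge1$, and $a_i=\lfloor\alpha i\rfloor-\lfloor\alpha(i-1)\rfloor\in\{0,\dots,\lfloor\rho\rfloor\}$ for $i\ge2$. Choose an index $j\ge1$ as follows.
\begin{itemize}
\item If $\alpha=p/q$ in lowest terms, let $j$ be the first positive index with $w_j=1/q$. It exists because $pj\equiv-1\pmod q$ has a solution.
\item If $\alpha$ is irrational, let $j$ be the first positive index with $w_j\le1/4$. It exists because the multiples of $\alpha$ are dense modulo $1$.
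\end{itemize}
Let $w:=w_j$. In both cases $w=\min\{w_1,\dots,w_j\}$, and $j$ and $w$ depend only on $\rho$.

For integers $L\ge\rho+2$ and $K\ge1$, the \emph{ring} with parameters $(L,K)$ is built in three steps.
\begin{enumerate}
\item \emph{Add a cycle.} Take a cycle $C$ on the vertices $1,\dots,L$.
\item \emph{Add $K$ tails.} A \emph{tail} is a path $t_1t_2\cdots t_{j+1}$ in which $t_1,\dots,t_j$ are new vertices and $t_{j+1}$, the \emph{anchor}, lies on $C$. Vertex $i$ of $C$ anchors $\lfloor iK/L\rfloor-\lfloor(i-1)K/L\rfloor$ tails.
\item \emph{Add chords.} In each tail and for each $i\le j$, join $t_i$ to the $a_i$ vertices that follow the anchor on $C$. These edges are the \emph{chords}. One chord at $t_1$ is designated as the \emph{plug} of the tail.
\end{enumerate}
Even spacing around a cycle is a familiar device from constructions of balanced graphs \cite{RV}. We will connect a ring to the rest of a graph by \emph{moving} some plugs: a moved plug keeps its end $t_1$, and its other end becomes a vertex outside the ring. It still counts as an edge of its ring.

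Let $\delta:=Kw-\alpha L$. We call the ring \emph{admissible} if $\rho$ is rational and $\delta=w$, or $\rho$ is irrational and $\delta\le2w$. A ring is a simple graph on $L+jK$ vertices. In an admissible ring $K/L=O(1)$, so its maximum degree is bounded in terms of $\rho$ alone.

For a ring $Q$ in a larger graph and a vertex set $Z$ of that graph, define the \emph{contribution} of $Q$ by
\[
\ex^Q(Z):=|E(Q)\cap E[Z]|-\rho\,|V(Q)\cap Z|.
\]

\begin{lemma}\label{lem:ring}
Let $Q$ be an admissible ring with cycle $C$, possibly with moved plugs.
\begin{enumerate}
\item If $Z$ contains both ends of every edge of $Q$, then $\ex^Q(Z)=\delta$.
\item If $C\subseteq Z$ and $h$ plugs of $Q$ are not in $E[Z]$, then $\ex^Q(Z)\le\delta-hw$.
\item If $C\not\subseteq Z$, then $\ex^Q(Z)\le0$. If moreover $\rho$ is irrational and $Z\cap C\ne\emptyset$, then $\ex^Q(Z)\le-w$.
\end{enumerate}
\end{lemma}
\begin{proof}
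A tail and its chords have $j$ new vertices and $j+\sum_{i\le j}a_i=\rho j+w$ edges. The cycle contributes $-\alpha L$. This gives (1).

For the other parts, call a tail \emph{live} if its plug is in $E[Z]$. For $1\le i\le j$, set $y_i:=w_i$ in a live tail and $y_i:=w_i-w$ in any other tail. By the choice of $j$, we have $y_i\in[0,1]$. We orient the chords and tail edges in $E[Z]$ fractionally. Each chord is assigned to its end among $t_1,\dots,t_j$. The edge $t_it_{i+1}$ gives $y_i$ to $t_{i+1}$ and $1-y_i$ to $t_i$. Only vertices of $Z$ receive anything.

For $2\le i\le j$, the vertex $t_i$ receives at most $a_i+y_{i-1}+1-y_i=\rho$. In a live tail, $t_1$ receives at most $a_1+1-w_1=\rho$. In any other tail, it receives at most $(a_1-1)+1-w_1+w\le\rho$. The anchor receives at most $y_j$, which is $w$ for a live tail and $0$ otherwise. Therefore
\begin{equation}\label{eq:cycle}
\ex^Q(Z)\le|E(C)\cap E[Z]|-\rho|C\cap Z|+w\cdot\#\{\text{live tails anchored in }Z\}.
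\end{equation}
If $C\subseteq Z$, the right side is $-\alpha L+(K-h)w=\delta-hw$. This gives (2).

Otherwise $C\cap Z$ splits into maximal arcs, and the right side of \eqref{eq:cycle} is a sum over these arcs. By telescoping, any $\ell$ cyclically consecutive vertices anchor at most $\lceil\ell K/L\rceil$ tails. So the term of an arc with $1\le\ell<L$ vertices is at most
\[
(\ell-1)-\rho\ell+w\lceil\ell K/L\rceil=w\lceil\ell K/L\rceil-\alpha\ell-1.
\]
In the rational case $K=pL+1$, so $\lceil\ell K/L\rceil=p\ell+1$ and this expression equals $w-1\le0$. In the irrational case it is at most $w+\delta\ell/L-1\le3w-1\le-w$. Summing over the arcs gives (3).
\end{proof}

\subsection{Hardness for Every Target Above One}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\cS,\cU)$ be a \setcover instance, and set
\[
L:=\lceil2/\alpha\rceil F+\lceil\rho\rceil+2,\qquad K:=\lceil\alpha L/w\rceil+1,\qquad M:=\lceil\rho/w\rceil F+1.
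\]
Then $K\ge2F$ and $w\le\delta\le2w$. For rational $\rho$, the number $\alpha L/w=pL$ is an integer, so $\delta=w$. Thus the ring with parameters $(L,K)$ is admissible. We build a graph $G$ with unit costs.
\begin{enumerate}
\item \emph{Represent the sets.} Add a vertex $v_S$ for each $S\in\cS$.
\item \emph{Represent the elements.} Add $M$ disjoint rings with parameters $(L,K)$ for each $e\in\cU$.
\item \emph{Represent the incidences.} In each ring of $e$ and for each $S\ni e$, move two plugs to $v_S$. Different sets use different plugs.
\end{enumerate}
The graph is simple. It has $n=|\cS|+O(|\cU|F^2)$ vertices and maximum degree $O(BF)$.

\smallskip\noindent\emph{A cover gives a feasible set of the same size.} Delete the vertices $v_S$ of a cover, and let $Z$ be any set of remaining vertices. Every ring has at least two plugs outside $E[Z]$. Since $\delta\le2w$, Lemma~\ref{lem:ring}(2,3) gives $\ex^Q(Z)\le0$ for every ring $Q$. Each edge belongs to exactly one ring, so $\ex_\rho(Z)\le\sum_Q\ex^Q(Z)\le0$.

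\smallskip\noindent\emph{A feasible set gives a cover that is no larger.} Let $X$ be feasible. Select $S$ for each $v_S\in X$. For each vertex of $X$ in a ring of an element $e$, select any set containing $e$. Suppose that some element $e$ is left uncovered. Let $Z$ consist of the $M$ rings of $e$ and the vertices $v_S$ with $S\ni e$. Then $Z$ avoids $X$, and Lemma~\ref{lem:ring}(1) gives
\[
\ex_\rho(Z)\ge M\delta-\rho F\ge Mw-\rho F>0,
\]
a contradiction.

\smallskip\noindent\emph{The reduction takes polynomial time.} This holds even if $\rho$ is not computable. Apart from $K$, the construction uses $\rho$ only through finitely many integer constants, and $K$ lies between $2F$ and $O(F)$. We build the graph for every candidate value of $K$, run the assumed approximation algorithm, select sets as above, and return the smallest selection that is a cover. The run with the correct value guarantees the ratio.

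\smallskip
For part (1), assume $\epsilon<1$ and use Theorem~\ref{thm:setcover}(1) with $\eta:=\epsilon/4$ and $F:=|\cS|$. For large $|\cU|$ we have $n\le|\cU|^{1+3\eta}$. Hence
\[
(1-\epsilon)\ln n\le(1-4\eta)(1+3\eta)\ln|\cU|\le(1-\eta)\ln|\cU|.
\]
For part (2), use Theorem~\ref{thm:setcover}(2) with $B:=\lfloor\Delta/(\ln\Delta)^{A_0+1}\rfloor$. For large $\Delta$, the degree bound $O(BF)$ is at most $\Delta$, and $\ln B-A_0\ln\ln B\ge\ln\Delta-(2A_0+2)\ln\ln\Delta$.
\end{proof}

\subsection{Irrational Targets in Bounded Degree}
For irrational $\rho$, rings can have arbitrarily small excess of either sign. A single deletion of bounded degree can then absorb the excess of many elements.

\begin{proof}[Proof of Theorem~\ref{thm:irrational}]
The number $\xi:=\alpha/w$ is irrational, since $1/\xi=(\lfloor\alpha j\rfloor+1)/\alpha-j$. We have $\delta=w(K-\xi L)$, so every open interval contains values of $\delta$ with $L$ and $K$ arbitrarily large. Given a \setcover instance, we can therefore build the following graph from admissible rings.
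\begin{enumerate}
\item For each set $S$, add a ring $Q_S$ with $L\ge B$ and $-w/(2BF)<\delta<0$.
\item For each element $e$, add a ring $Q_e$ with $K\ge F$ and $w/(2B)<\delta<w/B$.
\item Whenever $e\in S$, move one plug of $Q_e$ to a vertex on the cycle of $Q_S$. Use each plug and each cycle vertex at most once.
\end{enumerate}
The graph is simple. Its maximum degree is bounded by a constant $\Delta_\rho$ that does not depend on $B$ or $F$.

Given a cover, delete one cycle vertex of $Q_S$ for each set $S$ in the cover. For a set $Z$ of remaining vertices we have $\ex_\rho(Z)=\sum_Q\ex^Q(Z)$. By Lemma~\ref{lem:ring}, every set ring contributes at most $0$. An element ring $Q_e$ contributes at most $w/B$, and its contribution is positive only if all its plugs are in $E[Z]$. In that case, charge it to a set $S\ni e$ of the cover. The cycle of $Q_S$ meets $Z$ at the end of a plug and is not contained in $Z$, so $Q_S$ contributes at most $-w$. Each set is charged at most $B$ times. Hence $\ex_\rho(Z)\le0$.

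Conversely, let $X$ be feasible. For each vertex of $X$, select $S$ if it lies in $Q_S$, and select any set containing $e$ if it lies in $Q_e$. If some $e$ were uncovered, then $Q_e$ and the rings $Q_S$ with $S\ni e$ would avoid $X$. Their union would have excess greater than $w/(2B)-F\cdot w/(2BF)=0$. So we have selected a cover of size at most $|X|$.

If $B$ and $F$ are constants, the two rings are fixed graphs and the reduction takes polynomial time. Theorem~\ref{thm:setcover}(2) with $B$ large then excludes every constant ratio.

Now let $\rho$, and hence $\xi$, be algebraic. Let $\|\cdot\|$ be the distance to the nearest integer. Dirichlet's theorem gives a positive integer $d\le4BF$ with $\|d\xi\|\le1/(4BF)$, and Liouville's inequality gives $\|d\xi\|\ge(4BF)^{-O(1)}$. So every open interval of length $1/(2BF)$ modulo $1$ is visited by any $(4BF)^{O(1)}$ consecutive multiples of $d\xi$. Both rings can thus be chosen of polynomial size and found by search. On the instances of Theorem~\ref{thm:setcover}(1) we get $n=|\cU|^{O(1)}$, which excludes an $o(\log n)$-approximation.
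\end{proof}

\section{Bicriteria Approximations}\label{sec:bicriteria}
Our algorithm combines two known ingredients. One is the restriction to a dense part of the ground set, as in \cite{CCK}. The other is Fujito's primal-dual algorithm for submodular cover \cite{Fujito-cover}, which we present in local-ratio form \cite{BE}. The gain over \cite{CCK} comes from the analysis: we bound the excess of the dense part directly from its density, without passing through marginal values.

\subsection{A Local-Ratio Algorithm}
Fix rationals $\rho'\ge\rho\ge0$. The function $g$ is always defined with respect to $\rho$. A \emph{core} of $U\subseteq V$ is an inclusion-wise minimal maximizer $R$ of $\ex_{\rho'}$ among the subsets of $U$. For $v\in R$, define the potential $\pi_R(v):=g(R)-g(R-v)$, and write $\pi_R(S):=\sum_{v\in S}\pi_R(v)$.

\begin{lemma}\label{lem:core}
Let $R$ be a core of $U$.
\begin{enumerate}
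\item A set $S\subseteq R$ is $\rho'$-feasible for $U$ if and only if it is $\rho'$-feasible for $R$.
\item Every proper subset $Z$ of $R$ has $\ex_\rho(Z)<\ex_\rho(R)$. Hence $g(R)=\ex_\rho(R)$, and $\pi_R$ is positive.
\item If $X$ is $\rho$-feasible for $U$, then $\pi_R(X\cap R)\ge g(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Z\subseteq U$, supermodularity and the choice of $R$ give
\[
\ex_{\rho'}(Z)\le\ex_{\rho'}(Z\cap R)+\ex_{\rho'}(Z\cup R)-\ex_{\rho'}(R)\le\ex_{\rho'}(Z\cap R).
\]
This proves (1). Part (2) follows from the minimality of $R$ and the identity $\ex_\rho(Z)=\ex_{\rho'}(Z)+(\rho'-\rho)|Z|$. For (3), supermodularity of $g$ gives $\pi_R(X\cap R)\ge g(R)-g(R-X)$, and $g(R-X)=0$.
\end{proof}

\begin{mdframed}
\textsc{Delete}$(U,c)$:
\begin{enumerate}
\item Compute a core $R$ of $U$. If $R=\emptyset$, return $\emptyset$.
\item Let $u\in R$ minimize $c(u)/\pi_R(u)$, let $\theta$ be the minimum, and set $c':=c-\theta\pi_R$ on $R$.
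\item Let $S':=\textsc{Delete}(R-u,c')$.
\item Return $S'$ if it is $\rho'$-feasible for $R$. Otherwise return $S'+u$.
\end{enumerate}
\end{mdframed}

The recursion has depth at most $n$, and each step reduces to submodular minimization. After a fixed scaling the potentials are integers, and each call multiplies a common denominator of the costs by one of them. So the algorithm runs in polynomial time.

\begin{lemma}\label{lem:local}
Suppose that $\pi_R(S)\le\kappa\,g(R)$ whenever $R$ is a nonempty core and $S$ is an inclusion-wise minimal $\rho'$-feasible set for $R$. Then \textsc{Delete}$(U,c)$ returns a minimal $\rho'$-feasible set $S$ for $U$, and $c(S)\le\kappa\,c(X)$ for every $X$ that is $\rho$-feasible for $U$.
\end{lemma}
\begin{proof}
We use induction on $|U|$. The case $R=\emptyset$ is immediate. Otherwise $S'$ is a minimal $\rho'$-feasible set for $R-u$, so the returned set $S$ is $\rho'$-feasible for $R$. No vertex of $S'$ can be dropped from $S$, and $u$ is included only when it is needed. Thus $S$ is minimal for $R$, and also for $U$ by Lemma~\ref{lem:core}(1). Since $c'\ge0$ and $c'(u)=0$, induction and Lemma~\ref{lem:core}(3) give
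\[
c(S)=c'(S')+\theta\pi_R(S)\le\kappa\,c'(X\cap R)+\kappa\theta\,\pi_R(X\cap R)\le\kappa\,c(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
Take $\rho':=(1+\epsilon)\rho$, and let $R$ be a nonempty core. Since $\ex_{\rho'}(R)\ge0$, we have $g(R)=f(R)-\rho|R|\ge\epsilon\rho|R|$. Also $\pi_R(v)\le\ex_\rho(R)-\ex_\rho(R-v)=f(R)-f(R-v)-\rho$. So every $S\subseteq R$ satisfies
\[
\pi_R(S)\le\pi_R(R)\le c_ff(R)-\rho|R|=c_f\,g(R)+(c_f-1)\rho|R|\le\Big(c_f+\frac{c_f-1}{\epsilon}\Big)g(R).
\]
Now apply Lemma~\ref{lem:local} with $U=V$.
\end{proof}

\subsection{A Nearly Matching Lower Bound}
For every $k\ge3$, it is NP-hard to approximate vertex cover in $k$-uniform hypergraphs within any constant factor below $k-1$ \cite{DGKR}. The graph case of the next proof is the warmup reduction of \cite{CCK}, with copies in place of loops.

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria-hard}]
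Let $k$ be the largest integer strictly below $(\gamma-1)(1+1/\epsilon)$. Then $k\ge\gamma+(\gamma-1)/\epsilon-2>\kappa+1$, so $k\ge3$ and $\kappa<k-1$. Since $k\epsilon/(1+\epsilon)<\gamma-1$, there are positive integers $\rho$ and $b$ with
\[
b/\rho>\epsilon\qquad\text{and}\qquad kb/(\rho+b)\le\gamma-1.
\]
Choose a constant $M$ with $M(\rho+b)/(M+k)>(1+\epsilon)\rho$.

Given a $k$-uniform hypergraph, let $V$ consist of its vertices and of new elements $u_{e,1},\dots,u_{e,M}$ for each hyperedge $e$. Use unit costs, and define
\[
f(Z):=\sum_{(e,i):\,u_{e,i}\in Z}\big(\rho+b\cdot\mathbf{1}[e\subseteq Z]\big).
\]
This is a non-negative combination of functions of the form $\mathbf{1}[Y\subseteq Z]$, so it is supermodular. A summand of value $\rho$ adds $\rho$ to $\sum_{v\in Z}(f(Z)-f(Z-v))$, and a summand of value $\rho+b$ adds $\rho+(k+1)b$. Hence $c_f\le1+kb/(\rho+b)\le\gamma$.

Every vertex cover is $\rho$-feasible. Conversely, let $S$ be $(1+\epsilon)\rho$-feasible. By the choice of $M$, it meets $e\cup\{u_{e,1},\dots,u_{e,M}\}$ for every $e$. Replacing each $u_{e,i}\in S$ by a vertex of $e$ gives a vertex cover of size at most $|S|$. So a $(1+\epsilon,\kappa)$-approximation would approximate vertex cover within $\kappa<k-1$.

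For $\gamma=2$ we may take $\rho=k-1$ and $b=1$. Replace $f$ by the graph that joins each $u_{e,i}$ to the $k$ vertices of $e$. The sets $e\cup\{u_{e,1},\dots,u_{e,M}\}$ have the same density as before. After a vertex cover is deleted, every $u_{e,i}$ has degree at most $\rho$, so the density is at most $\rho$. The same argument applies.
\end{proof}

\section{Targets at Most One}\label{sec:low}
When $\rho\le1$, adding a neighbor to a vertex set never lowers its excess. This is the property that gives the algorithm a constant ratio with no relaxation of the target.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
For $\rho<1$, let $k:=\lfloor1/(1-\rho)\rfloor$. A graph has density at most $\rho$ exactly when its components are trees with at most $k$ vertices. So we may assume that $\rho=1-1/k$ or $\rho=1$. We run \textsc{Delete} with $\rho'=\rho$ and verify the hypothesis of Lemma~\ref{lem:local} for $\kappa=2$.

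Let $R$ be a nonempty core and $S$ a minimal feasible set for $R$. Let $m$ be the number of edges between $S$ and $R-S$, and let $\ell$ be the number of loops in $S$. For each component $T$ of $G[R-S]$, put $\sigma_T:=-\ex_\rho(T)\ge0$, and let $n_T$ be the number of its neighbors in $S$. We have $n_T\ge1$, since otherwise $\ex_\rho(R-T)\ge\ex_\rho(R)$, contrary to Lemma~\ref{lem:core}(2). The same lemma gives
\begin{equation}\label{eq:g}
g(R)=|E[S]|+m-\rho|S|-\sum_T\sigma_T.
\end{equation}

For $v\in S$, remove from $R$ the vertex $v$ and the components $T$ whose only neighbor is $v$. The excess of what remains is a lower bound on $g(R-v)$. Hence $\pi_R(v)$ is at most the number of edges of $G[R]$ at $v$, minus $\rho$, minus the sum of $\sigma_T$ over these components. Summing over $v\in S$,
\begin{equation}\label{eq:pi}
\pi_R(S)\le2|E[S]|-\ell+m-\rho|S|-\sum_{T:\,n_T=1}\sigma_T.
\end{equation}

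By minimality of $S$, for each $v\in S$ the graph $G[(R-S)+v]$ has a connected vertex set of positive excess, and this set contains $v$. Since $\rho\le1$, the whole component of $v$ in that graph has positive excess. This component consists of $v$ and all components $T$ adjacent to $v$. Summing these excesses over $v\in S$,
\begin{equation}\label{eq:min}
\ell+m-\rho|S|-\sum_Tn_T\sigma_T\ge0.
\end{equation}
Combining \eqref{eq:g}, \eqref{eq:pi} and \eqref{eq:min}, we obtain
\[
2g(R)-\pi_R(S)\ge\ell+m-\rho|S|-\sum_T\min\{n_T,2\}\,\sigma_T\ge0.
\]

The lower bound is a standard reduction. Let $J$ be a path on $k$ vertices if $\rho<1$, and a triangle if $\rho=1$. Then $\lambda_J^*\le\rho$, while two copies of $J$ joined by an edge have density above $\rho$. Given a vertex cover instance, identify each vertex $v$ with a vertex of its own copy $J_v$ of $J$. Every vertex cover is feasible. If $X$ is feasible, then $\{v:X\cap V(J_v)\neq\emptyset\}$ is a vertex cover of size at most $|X|$.
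\end{proof}

\section{Conclusion}
The transition from constant to logarithmic approximability of $\rho$-\dds occurs exactly at $\rho=1$, and for rational targets the leading constant is determined on both sides. One gap remains. For irrational $\rho>1$, the best ratio lies between $(1-o(1))\ln n$ and $2\ln n+O(1)$, where the upper bound needs the computability assumption of Proposition~\ref{prop:greedy}. We expect the lower bound to be the truth. Theorem~\ref{thm:irrational} shows that this cannot follow from a bound in terms of the maximum degree, as it does for rational targets.

\appendix
\section{\setcover with Few Sets}\label{app:few}
We verify Theorem~\ref{thm:setcover}(1) by following the reduction of Feige \cite{Feige} and Moshkovitz \cite{Moshkovitz} and counting the sets. Two published results are used.

\paragraph{Label cover \cite{DS}.} An instance is a bipartite multigraph with edge set $\cE$, an alphabet $\Sigma$, and a partial map $\psi_e:\Sigma\to\Sigma$ for each edge $e$. A labeling of the vertices satisfies $e$ if $\psi_e$ maps the label of its left end to the label of its right end. For instances of size $s$, with $|\cE|,|\Sigma|\le s$, it is NP-hard to distinguish whether all edges can be satisfied or at most a $(\log s)^{-3}$ fraction can.

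\paragraph{Anti-universal sets \cite{NSS}.} For fixed $D\geq 2$, there is a family $\Phi$ of maps $\Sigma\to[D]$ of size at most $(D/(D-1))^{\ell}\,\ell^{O(\log\ell)}\log|\Sigma|$ with the following property. Whenever $P_1,\dots,P_D\subseteq\Sigma$ are pairwise disjoint and have total size at most $\ell$, some $\phi\in\Phi$ has $i\notin\phi(P_i)$ for all $i$. The family can be constructed in time polynomial in $|\Sigma|$ and this size bound.

\begin{proof}[Proof of Theorem~\ref{thm:setcover}(1)]
Fix an integer $D\ge3/\eta$, and let $\ell:=\lceil D^4\ln s\rceil$. A \emph{test} is a tuple $\tau=(e_1,e_1',\dots,e_D,e_D')$ of edges in which $e_1,\dots,e_D$ share their right end, and $e_i'$ has the same left end as $e_i$. The universe consists of the pairs $(\tau,\phi)$ with $\phi\in\Phi$. For each $e\in\cE$ and $\sigma\in\Sigma$ there is a set $S_{e,\sigma}$. It contains $(\tau,\phi)$ if $e_i'=e$ and $\phi(\psi_{e_i}(\sigma))=i$ for some $i$.

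For large $s$,
\[
\ln|\cU|\le2D\ln s+\frac{\ell}{D-1}+o(\ell)\le\frac{\ell}{D-2}.
\]
Duplicate elements until $|\cU|=\lfloor\exp(\ell/(D-2))\rfloor\ge s^{D^3}$. The instance has polynomial size, and $|\cS|\le s^2\le|\cU|^\eta$.

Suppose that a labeling satisfies all edges. For each $e$, choose $S_{e,\sigma}$, where $\sigma$ labels the left end of $e$. These $|\cE|$ sets form a cover: for the element $(\tau,\phi)$, take $i$ to be the value of $\phi$ at the label of the common right end.

Conversely, suppose that there is a cover of size at most $(1-1/D)(\ell/D)|\cE|$. Let $\Lambda(e)$ be the set of labels $\sigma$ for which $S_{e,\sigma}$ is in the cover. Draw a test as follows. Choose $e_1$ uniformly, choose $e_2,\dots,e_D$ uniformly and independently at its right end, and choose each $e_i'$ uniformly at the left end of $e_i$. Every $e_i'$ is uniform on $\cE$. By Markov's inequality, $\sum_i|\Lambda(e_i')|\le\ell$ with probability at least $1/D$. For such a test the sets $P_i:=\psi_{e_i}(\Lambda(e_i'))$ are not pairwise disjoint, since otherwise some $(\tau,\phi)$ would be uncovered. By symmetry, with probability at least $1/D^3$ we have $P_1\cap P_2\ne\emptyset$ and $|\Lambda(e_1')|,|\Lambda(e_2')|\le\ell$.

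Now label the vertices independently. A left vertex picks a random incident edge $e_1'$ and a random label in $\Lambda(e_1')$. A right vertex picks a random incident edge $e_2$, a random edge $e_2'$ at the left end of $e_2$, and a random label in $\psi_{e_2}(\Lambda(e_2'))$. An empty list yields an arbitrary label. The expected fraction of satisfied edges is at least $1/(D^3\ell^2)$, which exceeds $(\log s)^{-3}$ for large $s$.

Finally, $(1-1/D)\,\ell/D\ge(1-3/D)\,\ell/(D-2)\ge(1-\eta)\ln|\cU|$. So a $(1-\eta)\ln|\cU|$-approximation would distinguish the two cases of label cover.
\end{proof}

\end{document}
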